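# Pattern Matching on Grammar-Compressed Strings Without Expanding the Pattern

Claude

*Autonomous unpublished manuscript*

## Abstract

Ganardi and Gawrychowski decide in O(n+m) time whether a pattern of length m occurs in a text given by a straight-line program of size n. We improve this in two ways. For a packed pattern over an alphabet of size σ, we give a deterministic O(n + m/log_σ m)-time algorithm. For a pattern given by a straight-line program of size g, we give a Monte Carlo algorithm with running time O((n+g) log log m). The best previous bound for this fully compressed problem was Jeż's O((n+g) log m).

## 1. Introduction

A *straight-line program* (SLP) is a context-free grammar that generates exactly one string. We assume Chomsky normal form and that every nonterminal is reachable. The text T has length N and is given by an SLP of size n. The pattern P has length m. We use the word RAM with multiplication and division and with word size w ≥ log(N+m).

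**Previous results.** The best bounds known to us are the following.

- For an explicit pattern, Ganardi and Gawrychowski [GG] achieve deterministic O(n+m) time. Iguchi, Yoshinaka and Shinohara [IYS] extend this bound to run-length grammars.
- For a pattern given by an SLP of size g, Jeż [J] achieves deterministic O((n+g) log m) time.

**New results.**

**Theorem 1.** Let T and P be strings over [0,σ), where 2 ≤ σ ≤ m, and let P be packed with ⌈log σ⌉ bits per letter. Whether P occurs in T can be decided deterministically in **O(n + m/log_σ m)** time.

For constant alphabets this replaces O(n+m) by O(n + m/log m). The bound is linear in the number of input words when w = Θ(log m).

**Theorem 2.** Let P be given by an SLP of size g. Whether P occurs in T can be decided in **O((n+g) log log m)** expected time. The error probability is at most m^(−d), for any fixed constant d.

Theorem 2 uses Karp–Rabin fingerprints. As usual, we assume a prime q with m^C ≤ q ≤ 2^O(w), for a large constant C. One prime serves all inputs for a given word size. If none is supplied, finding one adds polylog m time.

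Theorem 2 reduces the overhead in Jeż's bound exponentially. For example, when n = g = Θ(log m), the time drops from O(n²) to O(n log n). Unlike Jeż's algorithm, ours is randomized, and we treat only the decision problem.

**Outline.** Theorem 1 is a reduction to [GG] with a shorter pattern (Section 3).

Theorem 2 needs a new algorithm. Jeż's recompression processes every rule at each of log m scales. We process each piece of the grammar at only O(1) scales. Section 4 restructures the grammar to allow this. The skipped scales leave unparsed gaps around concatenation points. Section 5 restores consistency by copying parse boundaries between equal fragments until a fixed point is reached. Section 6 finds and verifies candidate occurrences.

## 2. Preliminaries

The *positions* of a string X are 0,…,|X|, and X[a,b) is the fragment between positions a and b. The *D-context* of x is X[x−D,x+D). It is defined only when it fits in X.

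A *run* of period p is a fragment of length at least 2p and smallest period p that cannot be extended with this period. We use two standard consequences of the Fine–Wilf periodicity lemma.

- A fragment with period p′ that shares at least p+p′ letters with a run of period p lies inside that run.
- Each length-p fragment of such a run is primitive, and its occurrences in the run are congruent modulo p.

We also use the following published results.

- **[GG]** Over an integer alphabet, an explicit pattern of length m can be searched for in an SLP of size n in deterministic O(n+m) time.
- **[KK]** Fix μ < 1/5. For packed P and 1 ≤ τ ≤ μ log_σ m, a set S ⊆ [0,m−2τ] of size O(m/τ) with the following properties can be computed in deterministic O(m/τ) time. Whether i ∈ S depends only on P[i,i+2τ). For i ≤ m−3τ+1, the set S∩[i,i+τ) is empty if and only if P[i,i+3τ−1) has a period at most τ/3.
- **[CV]** Consider oriented paths with labels in [0,M], where adjacent labels differ. A deterministic algorithm with O(log* M) rounds of communication between neighbours computes a maximal independent set.
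- **[PT]** A set of O(w) integers can be preprocessed in linear time for constant-time predecessor queries.

## 3. Proof of Theorem 1

We encode strings by their synchronizing positions, in the spirit of [KK]. Extra symbols handle the ends of the pattern, in the spirit of [J].

Assume N ≥ m and put τ = ⌊(log_σ m)/100⌋. If τ < 3, unpack P and apply [GG]. Otherwise replace T by #T#, where # is a new letter. A table over all strings of length at most 6τ, with poly(τ) work per entry, costs O(√m) time.

Compute S by [KK]. Call the strings P[i,i+2τ) with i ∈ S *synchronizing words*. A *gram* is a string of length 3τ. It is *periodic* if it has a period at most τ/3. A gram is *marked* if it is not periodic and at least one of the following holds:

1. It begins with a synchronizing word.
2. No synchronizing word starts at any of its first τ positions.
3. Deleting its first or its last letter leaves a string with a period at most τ/3.
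4. It contains #, or it equals the first or the last gram of P.

A position in a string is *periodic*, or a *mark*, if the gram starting there is periodic or marked, respectively.

**P has O(m/τ) marks.** Condition 1 gives at most |S| marks. Inside P, condition 2 implies condition 3. Condition 3 gives at most two marks for each run of period at most τ/3 and length at least 3τ−1, and there are O(m/τ) such runs. For condition 4, occurrences of a nonperiodic gram are more than τ/3 apart.

**Consecutive marks determine the text between them.** Let x < y be consecutive marks in a string X. By condition 3, a nonperiodic position adjacent to a periodic one is a mark. So the positions strictly between x and y are all periodic or all nonperiodic.

If they are nonperiodic, then y−x ≤ τ. Indeed, if x+1 < y, condition 2 fails at x+1, so a synchronizing word starts in [x+1,x+τ]. By condition 1 it cannot start strictly between x and y.

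If they are periodic, then X[x+1,y+3τ−1) lies in a single run. Its period can be read from the gram at x, and also from the gram at y.

In both cases, the two grams and y−x determine X[x,y+3τ). They also determine the number z of periodic positions between x and y, which we obtain in O(1) time using tables.

**The encoding.** Suppose first that P has a mark. Let f and f′ be the numbers of gram positions of P before its first mark and after its last mark. By conditions 3 and 4, all these positions are periodic.

Define code(X) by listing the grams at the marks of X. Between consecutive marks x < y, insert the three-symbol *separator*

  [z ≥ f′], min(y−x, m), [z ≥ f].

Here [·] is a bit. Grams, distances and bits come from disjoint alphabets. Let P′ = 1·code(P)·1, where both added symbols are bits.

An occurrence of P in the padded text gives an occurrence of P′ in code(T), since the padding supplies an earlier and a later mark. Conversely, an occurrence of code(P) certifies the part of P from its first marked gram through its last. The two added bits certify f periodic positions before this part and f′ after it. Their letters are determined by the adjacent marked grams. Thus P occurs in T if and only if P′ occurs in code(T).

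**Construction.** P′ has length O(m/τ). Table lookups compute it in O(m/τ) time.

For each nonterminal A, store:

- its length and its first and last 3τ−1 letters (or all letters, if it is shorter);
- its first and last marks with their grams, if it has marks;
- a nonterminal generating its code.

Precompute the same data for all strings of length at most 6τ. For A → BC, the grams of A are those of B, then those of a junction string J, then those of C. Here J is the stored suffix of B followed by the stored prefix of C. So the code of A consists of at most three known codes and two new separators. This gives an SLP for code(T) of size O(n+√m), in the same time. Rename the letters by radix sorting and apply [GG].

**If P has no mark,** all its gram positions are periodic. Any occurrence then lies in a periodic stretch T[x+1,y+3τ−1) between consecutive marks with y−x > 6τ. Each such pair is one of the O(n) pairs for which a new separator is formed above. A table lookup on the gram at x gives the least offset o, if any, at which the first gram of P occurs in the stretch. The stretch contains P exactly when o exists and o+m ≤ y−x+3τ−2. ∎

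## 4. Blocks

The rest of the paper proves Theorem 2. Rename the letters to [1,n+g] by hashing, and let # = 0. If m ≤ n+g or m is bounded by a constant, decompress P and apply [GG]. Assume otherwise. Put **λ = log log m**, and note that log m = O(g).

### 4.1 Fingerprints

Choose r uniformly from the nonzero residues modulo q, and let φ(U) = Σ U[i]·r^i mod q [KR]. The *signature* of U is (|U|, r^|U|, r^(−|U|), φ(U)). Any two of the signatures of U, V and UV give the third in O(1) time. The *handle* of a position x in X is the signature of X[0,x).

We will construct O(m) strings of length O(m), called blocks, that do not depend on r. We condition on two events:

- Signatures distinguish all distinct strings that are concatenations of at most two fragments of blocks.
- r^p ≠ 1 for all 1 ≤ p ≤ m.

These events fail only if r is a root of one of m^O(1) nonzero polynomials of degree O(m). That has probability at most m^(−d) when C is large. To bound the time on failure too, we abort if the operation count exceeds the bound proved below. Hash-table operations take expected constant time each.

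### 4.2 A normal form

A *block* is a letter or a list of at least two earlier blocks, its *children*. We identify a block with the string it generates. Each list entry carries an integer *rank* a such that its length lies in [2^a, 2^(a+2)]. Every nonletter block X will satisfy:

- **(B1)** Its first and last children have length Ω(|X|).
- **(B2)** Each rank occurs O(1) times in its list, and the list consists of O(1) segments of monotone rank.

Segments are ranges of persistent balanced trees that store subtree signatures. They have O(log m) entries. Hence splitting, joining, and searching by rank or position take O(λ) time, and a search returns the handle of the entry found.

**Lemma 3.** In O((n+g)λ) time we can build O(n+g) blocks, each of length O(m), including:

(a) *windows* of length at least m, such that P occurs in T if and only if it occurs in a window;

(b) a block containing #P#;

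(c) for every ℓ ≤ m, a block of length O(ℓ) containing #P[0,ℓ), and one containing P[m−ℓ,m)#.

In (b) and (c), we know the handles of the positions where # meets the pattern.

*Proof.* We use regular redundant counters, as in the catenable lists of Kaplan and Tarjan [KT]. A *mountain* of height h is a list

  E₀ E₁ … E_(h−1) S D_(h−1) … D₁ D₀.

Each group E_a and D_a has one to three entries of rank a. The *summit* S has one to three entries of rank h. On each side, the sequence of group sizes must be *regular*: between any two 3s there is a 1. Each side is a balanced tree of groups, augmented so that we can find the lowest group whose size is not 2.

We describe three operations on the right side. They also apply when all its groups below some rank have been removed.

- *Overflow.* Whenever the summit reaches four entries, the outer two become E_h and D_h. The inner two merge into one block of rank h+1, the new summit.
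- *Fix.* If the lowest group of size other than 2 has size 3, merge its two entries nearest the summit. Move the result into the next group, or into the summit.
- *Push.* Fix, then append an entry of the appropriate rank to the lowest group, or to the summit if the side is empty.

After a fix, the lowest size other than 2, if there is one, is 1. All three operations preserve regularity, create O(1) blocks and take O(λ) time.

Now concatenate mountains B and C, where C has height a and B has height at least a. The other case is symmetric. The *valley* consists of the right groups of B of rank below a, followed by the left groups of C. It is empty if a = 0, and otherwise has length at least 2^a.

If a ≥ 5, merge all valley entries of rank at most a−5 into one block. This block satisfies (B1) and (B2), and its length is at most 24·2^(a−4) < 2^(a+1). Give it any valid rank. The valley now has O(1) entries, all with lengths in [2^(a−4), 2^(a+1)].

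Group these entries greedily, closing a group when its length reaches 2^a. Add any remainder to the last group. Every group has length in [2^a, 2^(a+2)] and becomes an entry of rank a. Push these entries, and then the summit entries of C, onto what remains of B. Fix once more and append the right side of C. The result is a mountain, obtained with O(1) new blocks in O(λ) time.

Let H = ⌈log m⌉, and build blocks G_h = #^(2^h) for h ≤ H by doubling. Compute a mountain for each nonterminal of both SLPs, bottom-up. Whenever the height exceeds H, replace everything between the first and last entries of rank H by G_H. These three entries become the summit.

This truncation preserves the first and last m letters and creates no new #-free substring. It never applies to the pattern. For each text rule A → BC, form a window whose children are G_H, the entries of the mountains of B and C, and G_H again. Every occurrence of P crosses the boundary of some rule, so (a) holds.

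For (b), put G_H on both sides of the mountain of P. For (c), for each h up to that mountain's height, take G_h followed by its entries up to the first one of rank h. Also take the mirror construction. The remaining values of ℓ are Ω(m), and (b) serves them. ∎

The *right spine* of a block consists of the block, its last child, the last child of that, and so on. The left spine is symmetric. By (B1), spines have O(log m) elements. We store jump pointers at power-of-two distances along them, at cost O(λ) per block.

Fix an absolute constant γ > 0, with 1/γ an integer, such that in every nonletter block X:

- the first and last children have length at least γ|X|;
- for every t, the children of length at most t have total length at most (1/γ−2)t.

For a threshold θ, the *tiles* of X are the maximal nodes of length at most θ in its derivation tree. They partition X.

**Lemma 4.**

(a) Consecutive tiles, each of length at most t ≤ γθ, have total length at most (1/γ−2)t.

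(b) Every fragment of length ℓ ≤ γθ shares at least γℓ letters with a single tile.

(c) If |X| = O(θ), the list of tiles consists of O(1) segments of monotone rank, computable in O(λ) time.

*Proof.* A tile that is a first or last child is longer than γθ. So the tiles in (a) are siblings, and the choice of γ applies.

For (b), let t be the largest overlap of the fragment with a tile. At most two tiles overlap it partially, so (a) gives ℓ ≤ t/γ.

For (c), a child has at most 1−γ times the length of its parent. So only O(1) nodes are longer than θ. Find them by rank and expand them. ∎

## 5. Consistent anchors at few scales

Put c = 60/γ². Choose a sufficiently large constant K that is a power of two. Then choose a constant Λ sufficiently large compared with K. Let ρ be a sufficiently large constant multiple of log* m, so that **ρ^O(1) = O(λ)**. Define

  s_k = K^k,  τ_k = ρ·s_k.

The levels are k = 0,…,k*, where k* is the largest k with 10τ_k ≤ m. By the choice of Λ, every block has length at most Λτ_(k*).

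A block X is *active at level k* if τ_k ≤ |X| ≤ Λτ_k. **Every block is active at only O(1) levels.**

For p ≥ 1, let lev(p) be the least j with p < s_j. Put κ(p) = c·τ_(lev(p)). Then κ(p)/p = O(ρ).

A *record* of a run X[b,e) of period p is a triple (u,α,ω) such that |u| = p, b ≤ α < ω ≤ e, and X[α,ω) is a power of u. We call u its *root*. The record is *accurate* if α−b and e−ω are at most κ(p). We store the signature of u and the handles of α and ω.

**Proposition 5.** In O((n+g)λ) expected time we can compute, for every level k and every block X active there, a set of *anchors* with handles and O(1) records. With s = s_k and τ = τ_k, they satisfy:

- **(I1)** Anchors are positions in [τ,|X|−τ], at least s apart. If two positions in active blocks have equal τ-contexts, then both or neither are anchors.
- **(I2)** Every fragment of length 10τ has an *inner anchor*, meaning one at distance at least 2τ from both its ends, or its middle 4τ letters lie in X[α,ω) for a stored record.
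- **(I3)** Stored records are accurate, with |u| < s and ω−α ≥ τ. If the roots of two stored records, at any levels, are cyclic shifts of each other, then they are equal.

We note one consequence.

> **(∗)** The 2τ-context of an anchor has no period below s. Hence every run of period below s and length at least 10τ has a stored record.

Indeed, such a period p at an anchor x would make x+p an anchor, contrary to (I1). The second statement then follows from (I2).

At level 0, active blocks have length O(ρ). Expand them and make every position in [τ₀,|X|−τ₀] an anchor. No records are needed.

For the induction step, suppose levels up to k are complete. Write s = s_k, τ = τ_k, s′ = Ks and τ′ = Kτ. We process all blocks active at level k+1 together, at cost O(λ) per block. Tiles refer to the threshold θ = Λτ. Each such block has O(1) tiles of length at least τ, and these tiles are active at level k.

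### 5.1 Extending records

**Lemma 6.** Given a level-k record of a tile Z₀ of X, we can extend it in O(λ) time to an accurate record in X with the same root.

*Proof.* Let the run in X be X[b,e), with root u and period p. Put j = lev(p) ≤ k. We find α; finding ω is symmetric.

Consider a tile or a descendant of a tile, say Z. Call it *large* if |Z| ≥ 10τ_j/γ. For large Z, let i be the least level with i ≥ j and |Z| ≤ Λτ_i. Then i ≤ k and γ|Z| ≥ 10τ_i. When i > j, the last inequality follows from |Z| > Λτ_i/K.

Say that Z *passes* if one of its level-i records belongs to our run. We can test this in O(1) time. The root must be u, and the fragment v between the two records' starts must be a power of u. Since u is primitive, the latter condition means uv = vu. We let Z₀ pass with its given record. Two facts hold.

(i) If a large Z shares at least γ|Z| letters with the run, then it passes, by (∗).

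(ii) If Z passes and starts at or before b, then its record starts within κ(p) of b, by accuracy.

Consider the tiles before Z₀ with 2^rank ≥ 10τ_j/γ, followed by Z₀. They form O(1) ranges of balanced trees. Binary search along the trees finds, in O(λ) time, a passing tile Z whose predecessor Y in this sequence fails or does not exist. This needs no monotonicity, because the last element passes.

By Lemma 4(a), the tiles skipped immediately before Z have total length at most 40τ_j/γ². If Y exists, let Y′ be the shortest large block on its right spine. Then |Y′| < 10τ_j/γ².

*Suppose Y′ passes.* Binary search on the spine finds a passing block whose parent fails. By (i), the passing block is not contained in the run. The run meets this block and reaches Z, so the block starts before b. Fact (ii) gives the required α.

*Suppose Y′ fails or Y does not exist.* By (i), the run does not contain Y′. In either case, b ≥ start(Z) − 50τ_j/γ². If b ≥ start(Z), fact (ii) applies to Z.

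Otherwise let Z′ be the shortest large block on the left spine of Z, or Z itself if Z is not large. Then |Z′| < 10τ_j/γ². Either the record of Z starts inside Z′, or the run contains Z′ and Z′ passes. Both cases give a record starting at most 60τ_j/γ² = κ(p) after b.

The algorithm need not know b. It performs all these tests and returns the smallest start among the passing records, including the given one. ∎

Extend every record of every active tile of X. Call the resulting O(1) records *old*.

### 5.2 Restoring consistency by copying

Put R = (c+2)τ and R₁ = R + 10τ/γ². By the choice of K, we have R₁ ≤ τ′/20. Define three kinds of positions in X.

- An *inherited anchor* is an anchor of an active tile at distance at least 2τ from both ends of the tile.
- A *seed* is an inherited anchor or an endpoint of an old record, provided its R-context exists in X.
- A *helper* is an inherited anchor, or a position in [α,ω] of the form α+ip+jD or ω−ip−jD for an old record (u,α,ω). Here p = |u|, 0 ≤ i ≤ κ(p)/p, j ≥ 0, and D is the unique number of the form 2^t·p in [τ,2τ).

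There are O(ρ) helpers. To compute their handles, we keep the signature of u^(D/p) with each record. This costs O(log ρ) squarings when the root is created and O(1) squarings per later level.

A *link* is a pair of helpers y < y′ in one block. Two links, possibly in different blocks, are *equivalent* if they spell the same string. Declare all seeds to be *cuts*, and apply the following rule until nothing changes.

> **Copying rule.** If a link (y,y′) contains a cut x with y+R ≤ x ≤ y′−R, put a cut at the same offset in every equivalent link.

The signature of X[y,x) supplies the handle of each copy. By induction, every cut has the same R-context as some seed.

**Lemma 7.** Each block has O(ρ) cuts. No cut has an R-context with a period below s.

*Proof.* First consider cuts whose contexts match inherited anchors. The period claim follows from (∗). Suppose two such cuts x < x′ satisfy x′−x < s, and let z be the inherited anchor matching x. In the tile of z, position z+x′−x has the τ-context of an anchor. So it is an anchor too, contrary to (I1). These cuts are therefore at least s apart, and there are O(ρ) of them.

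Next consider a cut matching the start of an old record with root u and period p. Record ends are symmetric. Since κ(p) ≤ cτ, the R-context contains at least τ letters of the run and also the letter that breaks its period on the left. So the context has no period below s.

This cut is an occurrence of u within κ(p) of the start of a run of length at least τ and period p < s. A block has O(1) such runs, since they overlap by fewer than 2s letters. By (I3), each run determines u. Each run thus accounts for at most κ(p)/p+1 = O(ρ) of these cuts. ∎

Group the O(ρ²) links of each block into global equivalence classes by hashing their signatures. Each new cut examines the links of its own block. Each class sends each offset to its members only once. By Lemma 7 a class has O(ρ) offsets, so the total cost is ρ^O(1) per block.

**Lemma 8.**

(a) If two positions have equal R₁-contexts, then both or neither are cuts.

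(b) Every cut-free interval in [R,|X|−R] of length at least R₁ lies within [α,ω] for an old record.

*Proof.* (a) Let x be a cut in X, and suppose its R₁-context also occurs in a block Y. Use common coordinates for the two occurrences. We find a common helper in [x+R,x+R₁].

Apply Lemma 4(b) twice. This interval contains a fragment F of length 10τ that lies within a single tile in each of X and Y. If F has an inner anchor in either tile, it has the same one in both, by (I1). That anchor is a common helper.

Otherwise, by (I2), old records in both blocks cover the middle 4τ letters of F. By (I3) they have the same root, of some length p < s. By Lemma 7, the run does not cover the R-context of x. So it starts at the same position b > x−R in both blocks.

The two record starts lie in [b,b+κ(p)] and are congruent modulo p. The larger one therefore has the form α+ip, with 0 ≤ i ≤ κ(p)/p, for both records. Adding a suitable multiple of D < 2τ gives a common helper in the middle of F.

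Symmetrically, there is a common helper in [x−R₁,x−R]. The two helpers form equivalent links in X and Y, so the rule copies x to Y.

(b) By Lemma 4(b), the interval contains a fragment of length 10τ within one tile. An inner anchor of this fragment would be a seed. So (I2) gives an old record meeting the interval. Neither endpoint of that record lies in the interval, since it would be a seed. ∎

### 5.3 Thinning the cuts

We now apply locally consistent parsing [MSU] with length thresholds, as in [BGP]. A *phrase* is the string between consecutive cuts.

We perform rounds t = 1,2,4,…,s′/2. Before round t, cuts are at least t apart. Call a phrase *short* if its length is below 2t. The round has two steps.

1. Simultaneously delete every cut lying between two equal short phrases.
2. Join remaining cuts at distance below 2t, forming paths. Label each cut by the following phrase if that phrase is short, and by a special symbol otherwise. Keep only the maximal independent set computed by [CV].

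Adjacent labels differ because of step 1. We number the labels in a hash table shared by all blocks, so they are bounded by m^O(1). After the round, cuts are at least 2t apart.

A round with no short phrase does nothing, and we skip directly past such rounds. Every other round deletes a cut. So thinning costs ρ^O(1) per block.

Round t increases the context radius that determines whether a position is a cut by O(t log* m). The total increase is O(s′ log* m), which is at most τ′/20 by the choice of ρ. With Lemma 8(a), this gives:

> **(∗∗)** At every stage, whether a position is a cut is determined by its (τ′/10)-context, whenever that context exists.

The anchors at level k+1 are the surviving cuts in [τ′,|X|−τ′]. They satisfy (I1).

**Gaps and cores.** A *gap* is an interval between consecutive cuts, where 0 and |X| also count as permanent endpoints. We track a *core* for each gap. Initial gaps, and gaps created in step 1, are their own cores.

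In step 2, every deleted cut has a surviving neighbour at distance below 2t. So each new gap is an earlier gap extended by less than 2t on each side. It inherits that gap's core. A final gap therefore exceeds its core by less than 2s′ on each side.

**Records at level k+1.** Store one record for each final gap whose core has length at least 4τ′. There are O(1) such gaps.

- If the core is an initial gap, trim R+1 letters from each end. Store the old record that covers the rest, which exists by Lemma 8(b).
- Otherwise the core is a power X[α,ω) of a phrase u, formed in step 1. Store (u,α,ω).

For (I2), take a fragment of length 10τ′ without an inner anchor. Its middle 6τ′ letters lie in one gap. The record of that gap covers them except for at most 2s′+R+1 ≤ τ′ letters at each end.

Old records satisfy (I3) by Lemma 6. Consider a new record (u,α,ω). Just before its core was formed, the cuts in the core were exactly the positions α+i|u|. We check (I3) in four steps.

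- *The root is primitive.* By (∗∗), cuts near the middle of the core are invariant under a shift by its smallest period. That period is therefore |u|.
- *Its length lies in [s,s′).* The lower bound is Lemma 7, applied to a cut near the middle. The upper bound holds because u was short. So u is not a cyclic shift of any earlier root.
- *The root is canonical.* Roots of equal length are formed in the same round. If two are cyclic shifts of each other, (∗∗) transfers a cut from the middle of one core to the other. Hence the roots are equal.
- *The record is accurate.* If the run began more than τ′ before α, then (∗∗) would make both phrases adjacent to α equal to u. Step 1 would have deleted α. The same argument applies to ω, and τ′ ≤ κ(|u|).

This completes the induction. Each block costs O(λ+ρ^O(1)) at each of its O(1) active levels, which proves Proposition 5. ∎

## 6. Finding and verifying occurrences

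### 6.1 Candidates

A *cluster* is a set of positions that, for some δ ≥ 1, are at least δ apart and span O(ρδ) letters.

**Lemma 9.** Let X and Y be active at level k. Let Q be a prefix of P of length at least 10τ_k. Suppose #Q occurs in Y, with a known handle at the start of Q.

In ρ^O(1) time we can compute O(1) clusters of *candidates* i, each with the value r^i. Every occurrence i of Q in X is a candidate or satisfies:

> **(†)** X has a stored record (u,α,ω), with p = |u|, and there are candidates i₀ and i₀+p that are both occurrences of Q, such that α ≤ i₀ < i ≤ ω and i ≡ i₀ (mod p).

In particular, the leftmost occurrence is a candidate.

*Proof.* Apply (I2) to the first 10τ_k letters F of Q in Y. If F has an inner anchor at offset a, take the candidates x−a over all anchors x of X. By (I1), they include every occurrence.

Otherwise a record of Y, with root u and period p, covers the middle of F. Let a and z be the offsets of its endpoints from the start of Q. For each record (u,α,ω) of X with this root, take

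  α−a+tp and ω−z+tp, for all integers t with |t| ≤ κ(p)/p+2.

The powers of r come from the handles and the signature of u.

Let i be an occurrence. By (I1)–(I3), one of these records covers the middle of the corresponding copy of F. Thus i ≤ ω, and modulo p we have α ≡ i+a and ω ≡ i+z.

If the run starts strictly inside Q, it starts at corresponding positions in X and Y. Accuracy gives |α−(i+a)| ≤ κ(p), so i is a candidate. If the run ends strictly inside Q, the same argument applies to ω.

Otherwise Q has period p. Because of the preceding #, the run in Y starts exactly where Q does, so 0 ≤ a ≤ κ(p). Accuracy in X gives i ≥ α−κ(p). Every position in [α−κ(p), α+2p) that is congruent to i modulo p is a candidate.

So either i is a candidate or i ≥ α+2p. In the second case, choose i₀ ∈ [α,α+p) congruent to i. Since X[α,i+|Q|) has period p, both i₀ and i₀+p are occurrences. ∎

### 6.2 Fingerprints at candidates

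To verify a candidate we need prefix fingerprints at its two ends. Ordinary random access is too slow for this. Instead, we store fingerprints at possible occurrences of geometrically growing prefixes of P, an idea from streaming pattern matching [PP].

The *home level* of X is the least k with |X| ≤ Λτ_k. If this level k is positive, then X is active there and γ|X| ≥ 10τ_k. Write F_X(i) = φ(X[0,i)).

**Lemma 10.** After O((n+g)λ) preprocessing time, we can answer Lookup(X, i, r^i) in ρ^O(1) time. It either fails or returns F_X(i). It succeeds whenever P[0,10τ_k) occurs at i in X, where k is the home level of X.

*Proof.* For home level 0, store F_X(i) for all O(ρ) positions. Process the other blocks with children before parents.

Let X have home level k > 0. Apply Lemma 9 to Q = P[0,10τ_k). The block from Lemma 3(c) serves as Y; it is active at level k because Λ is large.

For each candidate i ∈ [0,|X|), find the child of X containing the letter X[i]. Let Z be the shortest block on that child's right spine that contains this letter. Let z be the start of Z in X. Its handle follows from the handle of the child's end and the signature of Z. Call Lookup(Z, i−z, r^(i−z)). If it succeeds, store

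  F_X(i) = F_X(z) + r^z·F_Z(i−z).

This call succeeds whenever Q occurs at i. That is immediate if Z has home level 0. Otherwise Z has a home level j with 0 < j ≤ k. The letter X[i] precedes the last child of Z, so at least γ|Z| ≥ 10τ_j letters of Z follow position i. Hence P[0,10τ_j) occurs there inside Z, and induction applies.

To answer Lookup(X, i, r^i), return the stored value if there is one. Otherwise look for a record and stored positions i₀, i₀+p satisfying the inequalities and congruence in (†). Then X[i₀,i) is a power of X[i₀,i₀+p), so

  F_X(i) = F_X(i₀) + (F_X(i₀+p) − F_X(i₀))·(r^i − r^(i₀)) / (r^(i₀+p) − r^(i₀)).

If no such positions exist, fail. By Lemma 9, the lookup succeeds at every occurrence of Q. We keep these values as fractions with nonzero denominators, so no modular inversion is needed.

It remains to locate the blocks Z in O(λ) total time per cluster.

*Finding children.* Consider a cluster with spacing δ. The children with 2^rank ≥ δ form O(1) ranges. Only O(ρ) of them meet the span of the cluster, and we list these in O(λ+ρ) time. The other children form O(1) stretches of total length O(δ). These contain O(1) candidates, which we locate individually in O(λ) time each.

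*Searching a spine.* We need the shortest spine block of at least a given length. Consider the forest in which each block points to its last child. Build its ladder decomposition [BF]: split it into long paths, and extend each path towards the root by its own length.

Each ladder has O(log m) nodes. Store block lengths in a predecessor structure [PT] for each ladder and for each node's jump pointers. This takes O((n+g)λ) time in total. A query takes the longest jump that does not overshoot. If that jump has length 2^t, the ladder of the node reached extends at least 2^t further or reaches the root. So it contains the answer, and the query takes O(1) time. ∎

The block properties and (I1)–(I3) are symmetric under reversal. The mirror construction therefore gives a second lookup for F_X(i). It succeeds whenever the last 10τ_k letters of P end at position i.

### 6.3 Proof of Theorem 2

Build the blocks, anchors, records and both lookup structures. Every window W is active at level k*, and so is the block containing #P#. Apply Lemma 9 to each window with Q = P.

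For each candidate i with 0 ≤ i ≤ |W|−m, call the first lookup at i and the second at i+m. Accept if both succeed and

  F_W(i+m) − F_W(i) = r^i·φ(P).

Reject if no candidate is accepted.

Under the events of Section 4.1, an accepted candidate is an occurrence of P in W. By Lemma 3, P then occurs in T. Conversely, if P occurs in T, it occurs in some window. Its leftmost occurrence there is a candidate by Lemma 9. Both lookups succeed at that occurrence, so it is accepted.

This last step costs ρ^O(1) per window. The total expected time is O((n+g) log log m). ∎

Whether the fully compressed problem can be solved in O(n+g) time, and whether Theorem 2 can be made deterministic, remain open.
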